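\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\MM{\mathcal M}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\inte{\operatorname{int}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[Siegel disks]{Siegel disks without associated singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every irrational number $\theta$ we construct an entire function with a
Siegel disk of rotation number $\theta$ whose boundary contains neither a
singular value nor a limit point of the orbit of a singular value.
Every singular value has a bounded orbit, and every boundary point has an
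unbounded one. This settles a question raised by Rempe and shows that a theorem
of Ma\~n\'e does not extend to entire functions.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intr}
Let $f$ be a nonlinear entire function. Its \emph{Fatou set} is the largest open
set in which the iterates $f^n$ are normal. A component $U$ of this set is a
\emph{Siegel disk} with \emph{rotation number} $\theta$ if $\theta$ is irrational
and there is a conformal map $\phi$ from the unit disk $\D$ onto $U$ with
\[
f(\phi(z))=\phi(e^{2\pi i\theta}z).
\]
The other invariant components are attracting basins, parabolic basins and Baker
domains; see~\cite[Section~4.2]{Bergweiler1993}. We write $S(f)$ for the closure
of the set of critical and finite asymptotic values of~$f$. Its elements are the
\emph{singular values}.

Much of the theory rests on the relation between invariant components and
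singular values. Every attracting or parabolic basin contains a singular value.
For Siegel disks there is the following result, which goes back to Fatou;
see~\cite[Theorem~7]{Bergweiler1993}.

\begin{thma}
The boundary of a Siegel disk of $f$ is contained in the closure of
$\bigcup_{n\geq 0}f^n(S(f))$.
\end{thma}

For Baker domains the relation is looser. Herman~\cite{Herman1985} obtained a
Baker domain on which the function is univalent by lifting the Siegel disk of
$e^{2\pi i\theta}ze^z$. Bergweiler and Zheng~\cite{BergweilerZheng} showed by
quasiconformal surgery that univalence can be destroyed in this example without
changing the type of the domain, and while keeping an accessible arc of its
boundary. Bergweiler~\cite[Question~5]{Bergweiler1993} asked whether a function
can have a Baker domain although all its singular values have bounded orbits, and
Rempe~\cite{Rempe2022} found a meromorphic function of this kind.

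Theorem~A only concerns the set $S(f)$ as a whole. One would like to know whether,
as for basins, a Siegel disk can always be attributed to an individual singular
value. This problem has been studied in two forms.

The first one is Douady's question~\cite{Douady1983} whether the boundary of a
Siegel disk contains a critical point or, for entire functions, at least a
singular value. Some condition on $\theta$ is needed, by an example of Herman
described in~\cite{Douady1987}. For Diophantine $\theta$ there are many positive
results. Ghys~\cite{Ghys} and Herman~\cite{Herman1985} proved that $\partial U$
contains a critical point if $U$ is bounded and $f$ is injective on~$\partial U$.
For $\theta$ of bounded type, Graczyk and \'Swi\k{a}tek~\cite{GraczykSwiatek}
removed the injectivity, and Zakeri~\cite{Zakeri} obtained a critical point on
$\partial U$ for a class of functions which includes $e^{2\pi i\theta}ze^z$; see
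also~\cite{BeniniFagella1}. Rempe showed that $\partial U$ contains a singular
value if $f$ is an exponential map~\cite{Rempe2004} and, more generally, if $S(f)$
is bounded and does not meet the Fatou set~\cite{Rempe2008}. In the remark after
\cite[Theorem~1]{Rempe2008} he raised the question whether singular values on the
boundary are to be expected when $S(f)$ is unbounded.

The second form asks only for a singular value whose orbit accumulates
on~$\partial U$. Here no condition on $\theta$ appears in the known results. If
$S(f)$ is finite, such a value exists by Theorem~A. For rational functions,
Ma\~n\'e~\cite{Mane} proved that all of $\partial U$ lies in the $\omega$-limit set
of a recurrent critical point. Benini and Fagella~\cite{BeniniFagella2}
associated a singular orbit with each non-repelling cycle of an entire function,
assuming that $S(f)$ is bounded and that periodic rays exist and land.

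We show that for general entire functions the answer to both questions is
negative, whatever the rotation number.

\begin{thm}\label{thm1}
For every irrational $\theta$ there exists a transcendental entire function $f$
with a Siegel disk $U$ of rotation number $\theta$ such that
\[
\overline{\{f^n(v):n\geq 0\}}\cap\partial U=\emptyset
\quad\text{for all } v\in S(f).
\]
\end{thm}

Thus the union in Theorem~A cannot be replaced by the union of the closures of
the individual orbits. That set need not even meet $\partial U$, also when
$\theta$ is the golden mean. We will deduce Theorem~\ref{thm1} from a more precise
result. Its part~(b) is the analogue for Siegel disks of the situation in
Bergweiler's question.

\begin{thm}\label{thm2}
For every irrational $\theta$ there exists a transcendental entire function $f$
with a Siegel disk $U$ of rotation number $\theta$ such that
\begin{itemize}
\item[(a)] $f$ has no finite asymptotic value, and every bounded set contains only
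finitely many critical values;
\item[(b)] every singular value of $f$ has a bounded orbit;
\item[(c)] every point of $\partial U$ has an unbounded orbit;
\item[(d)] the conformal map $\phi:\D\to U$ has radial limit $\infty$ on a dense
subset of~$\partial\D$.
\end{itemize}
\end{thm}

In particular, $\partial U$ contains no critical point and no periodic point.
Part~(d) concerns the set called $\Theta$ in~\cite{BakerDominguez,BergweilerZheng}.
The set $S(f)$ is infinite by Theorem~A, and hence unbounded by~(a). The proof
gives no bound for the growth of~$f$, and it does not decide whether $S(f)$ can be
placed inside the Fatou set. It uses no arithmetic property of $\theta$ besides
irrationality, although for polynomials a Siegel disk requires Brjuno's
condition~\cite{DudkoLuoZhang,Yoccoz}.

The function $f$ will be a limit of holomorphic maps defined on subsets of the
plane. Each of them has a rotation disk which reaches the boundary of the domain of
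definition, and three operations lead from one map to the next. The first pulls
thin fingers out of the rotation disk. The second replaces the map by a polynomial
and repairs the conjugacy to the rotation, leaving all errors on short arcs near the
tips of the fingers. Neither operation creates new critical values of small
modulus. The third forces finitely many critical orbits to remain bounded.
The straightening in the first two operations follows Shishikura's principle of
quasiconformal surgery~\cite{Shishikura}, as in~\cite{BergweilerZheng}, and the
idea of filling an invariant curve with a rotation is due to Ghys~\cite{Ghys}.
Versions of Runge's theorem with control of the critical values were proved by
Bishop and Lazebnik~\cite{BishopLazebnik}. We need only a crude one, which we prove
directly.

\section{Models}\label{models}
Fix an irrational $\theta$ and put $\lambda=e^{2\pi i\theta}$ and
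$\Lambda=\{\lambda^k:k\in\Z\}$. Let $D(a,r)$ be the open disk with center $a$ and
radius $r$, and let $K_R=\overline{D}(0,R)$.

We call an open set $\Omega\subset\C$ a \emph{Runge set} if all its components are
simply connected. Equivalently, its complement in the sphere is connected. Hence a
Runge set remains one if we remove a closed connected set which is unbounded or
meets the complement. The \emph{hull} of a compact set is its union with its
bounded complementary components. A Runge set contains the hull of each of its
compact subsets.

\begin{defin}\label{defmodel}
A triple $\MM=(\Omega,f,\phi)$ is a \emph{model of radius} $R>0$ if the following
conditions are satisfied.
\begin{itemize}
\item[(i)] $\Omega$ is a Runge set, and $f$ is holomorphic and nonconstant in each
component of~$\Omega$.
\item[(ii)] $K_R\subset\Omega$, and $f^{-1}(K_R)$ is a compact subset of~$\Omega$.
\item[(iii)] $\phi:\overline{\D}\to\C$ is continuous, and univalent in $\D$, with
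$\phi(0)=0$, $\phi(\D)\subset\Omega$ and $f(\phi(z))=\phi(\lambda z)$ for $z\in\D$.
\item[(iv)] The points $1$ and $\lambda$ are exposed. Here $\zeta\in\partial\D$ is
called \emph{exposed} if $\phi(\xi)\notin\Omega$ for all $\xi\in\partial\D$
near~$\zeta$.
\end{itemize}
\end{defin}

Together with a model we always fix a finite set $\Sigma$ of exposed points such
that $\{1,\lambda\}\subset\Sigma\subset\Lambda$.

\begin{defin}\label{defapprox}
Let $\MM$ be a model of radius $R$, let $0<\varepsilon<1$, and let $C\subset\Omega$
be compact with $K_R\cup f^{-1}(K_R)\subset\inte C$. A model
$(\tilde\Omega,\tilde f,\tilde\phi)$ of radius greater than $R-\varepsilon$ is a
\emph{$(C,\varepsilon)$-approximation} of $\MM$ relative to $\Sigma$ if
\begin{itemize}
\item[(i)] $C\subset\tilde\Omega$, $|\tilde f-f|<\varepsilon$ on $C$ and
$|\tilde\phi-\phi|<\varepsilon$ on $K_{1-\varepsilon}$;
\item[(ii)] $|\tilde f(c)|>R-\varepsilon$ for every critical point $c\notin C$
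of~$\tilde f$;
\item[(iii)] every $\zeta\in\Sigma$ is exposed for the new model, and
\[
|\tilde\phi(t\zeta)|>\min\{|\phi(t\zeta)|,R\}-\varepsilon
\quad\text{for } 0\leq t\leq 1.
\]
\end{itemize}
We say that $\MM$ \emph{can be approximated} by models with a certain property if
it has a $(C,\varepsilon)$-approximation with this property for all such $C$
and~$\varepsilon$.
\end{defin}

The conditions become stronger when $C$ or $\Sigma$ is enlarged or $\varepsilon$ is
decreased.

\begin{lem}\label{lemtrans}
Let $\tilde\MM$ be a $(C,\varepsilon)$-approximation of $\MM$. Then there exist
$\tilde C$ and $\tilde\varepsilon$ such that every
$(\tilde C,\tilde\varepsilon)$-approximation of $\tilde\MM$ is a
$(C,\varepsilon)$-approximation of~$\MM$.
\end{lem}
\begin{proof}
Fix $\tilde C\supset C$ as required for $\tilde\MM$, and let
$(\Omega_j,f_j,\phi_j)$ be $(\tilde C,\varepsilon_j)$-approximations of $\tilde\MM$
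with $\varepsilon_j\to0$. The radius of $\tilde\MM$ exceeds $R-\varepsilon$, and
(i) and (iii) are strict inequalities on compact sets. So they hold for large~$j$.
Suppose that $c_j\notin C$ are critical points of $f_j$ with
$|f_j(c_j)|\leq R-\varepsilon$. Then $c_j\in\tilde C$ for large $j$, and a limit
point $c$ satisfies $|\tilde f(c)|\leq R-\varepsilon$. Hence $c\in\inte\tilde C$
and $\tilde f'(c)=0$, so that $c\in C$. As $|\tilde f|>R-\varepsilon$ on
$\partial C$, we obtain $c\in\inte C$, a contradiction.
\end{proof}

A \emph{global pair} $(g,\omega)$ consists of an entire function $g$ and a
holomorphic function $\omega:\D\to\C$ with $\omega(0)=0$ and
$g(\omega(z))=\omega(\lambda z)$. It is \emph{$(C,\varepsilon)$-close} to $\MM$ if
$|g-f|\leq\varepsilon$ on $C$ and $|\omega-\phi|\leq\varepsilon$ on
$K_{1-\varepsilon}$.

\begin{defin}\label{defsafe}
A critical point $c$ of $f$ is \emph{safe} for $\MM$ if there exist an open
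neighborhood $V$ of $c$, a compact set $C\subset\Omega$ and $\varepsilon>0$ with
the following property: for every global pair $(g,\omega)$ which is
$(C,\varepsilon)$-close to $\MM$, all critical points of $g$ in $V$ have bounded
orbits under~$g$.
\end{defin}

In this case the critical points in $V$ of every sufficiently good approximation of
$\MM$ are safe for that approximation. The following result is the inductive step
of the construction.

\begin{prop}\label{prop}
Every model of radius $R$ can be approximated, relative to any $\Sigma$, by models
of radius $R+1$ whose critical points in $K_{R+1}$ are safe.
\end{prop}

\section{Preliminary lemmas}\label{prelims}
A \emph{quasimodel} $(\Omega,F,\Phi)$ is defined like a model, with two changes.
The map $\Phi$ is an orientation preserving $C^1$-embedding of $\overline{\D}$,
not necessarily holomorphic. The map $F:\Omega\to\C$ is required to be holomorphic
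and nonconstant only in a neighborhood of each point of
$\Omega\setminus\Phi(\D)$.

\begin{lem}\label{lemstraight}
Let $\MM$, $R$, $C$ and $\varepsilon$ be as in Definition~\ref{defapprox}. Let
$r<1$ be such that
\begin{equation}\label{psi}
\psi(z):=\phi(rz)\quad\text{satisfies}\quad
|\psi-\phi|<\tfrac12\varepsilon\ \text{ on }\overline{\D}.
\end{equation}
Let $(\Omega_j,F_j,\Phi_j)$ be quasimodels of radius $R^*\geq R$ with the following
properties.
\begin{itemize}
\item[(a)] The complex dilatation of $\Phi_j$ tends to $0$ uniformly, and
$\Phi_j\to\psi$ locally uniformly in~$\D$.
\item[(b)] A fixed neighborhood of $C$ lies in all $\Omega_j$, and $F_j\to f$
uniformly there.
\item[(c)] The critical points $c\notin\Phi_j(\D)$ of $F_j$ with
$|F_j(c)|\leq R$ lie in a fixed compact subset of $\inte C$.
\item[(d)] Each $\zeta\in\Sigma$ is exposed, and
$|\Phi_j(t\zeta)|\geq\min\{|\psi(t\zeta)|,R\}-o(1)$ uniformly for $0\leq t\leq1$.
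\end{itemize}
Let $\tilde R>0$ with $R-\varepsilon<\tilde R<R^*$. Then there are homeomorphisms
$h_j$ of $\C$, tending to the identity uniformly in the spherical metric, such that
\[
\bigl(h_j(\Omega_j),\;h_j\circ F_j\circ h_j^{-1},\;h_j\circ\Phi_j\bigr)
\]
is a $(C,\varepsilon)$-approximation of $\MM$ of radius $\tilde R$ for large~$j$.
\end{lem}
\begin{proof}
In $\Phi_j(\D)$ let $\mu_j$ be the complex dilatation of $\Phi_j^{-1}$. It is
invariant under $F_j$. If $z\notin\Phi_j(\D)$ and there is a first $n$ for which
$F_j^n(z)$ is defined and lies in $\Phi_j(\D)$, then $F_j^n$ is holomorphic near
$z$, and we define $\mu_j(z)$ by pulling back with $F_j^n$. Elsewhere put
$\mu_j=0$. Then $\mu_j$ is invariant under $F_j$ almost everywhere in $\Omega_j$,
and $\|\mu_j\|_\infty\to0$.

Let $h_j$ be the quasiconformal homeomorphism of $\C$ with dilatation $\mu_j$ which
fixes $0$ and $1$; see~\cite[Chapter~V]{LehtoVirtanen}. Then $h_j\circ\Phi_j$ and
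$h_j\circ F_j\circ h_j^{-1}$ are holomorphic by Weyl's lemma. Moreover, $h_j$ and
$h_j^{-1}$ tend to the identity uniformly on the sphere. Thus
$h_j^{-1}(K_{\tilde R})\subset K_{R^*}$ for large $j$, and we have a model of
radius~$\tilde R$. Its critical points are the points $h_j(c)$, where
$c\notin\Phi_j(\D)$ is a critical point of $F_j$. The conditions of
Definition~\ref{defapprox} now follow from (a)--(d) and~\eqref{psi}.
\end{proof}

We shall use Hilbert's lemniscate theorem~\cite[Theorem~5.5.8]{Ransford}. It says
that if $X$ is a compact set with connected complement and $N$ is a neighborhood
of $X$, then there is a polynomial $p$ with $|p|<1$ on $X$ and $|p|>1$ outside~$N$.
Adding a high power of $p$ to a polynomial gives the control of the critical values
that we need.

\begin{lem}\label{lempower}
Let $Q$ and $p$ be polynomials, with $p$ nonconstant. Put
$L=\{z:|p(z)|\leq1\}$ and $P_n=Q+p^n$, and suppose that $p'\neq0$ on $\partial L$.
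\begin{itemize}
\item[(a)] Let $V$ be open with $|Q|>R$ on $L\setminus V$. For large $n$, every
critical point $c$ of $P_n$ with $|P_n(c)|\leq R$ lies in~$V$.
\item[(b)] Let $\alpha$ be a curve from a point of $\inte L$ to $\infty$ which
meets $\partial L$ transversally in finitely many points, with $|Q|>\rho$ on
$\alpha\cap L$. Let $N$ be a neighborhood of $\alpha\cap\partial L$. For large $n$
there is a curve in $\alpha\cup N$, from the same point to $\infty$, on which
$|P_n|>\rho$.
\end{itemize}
\end{lem}
\begin{proof}
For each $\delta>0$ we have $P_n\to Q$ uniformly where $|p|\leq1-\delta$, and
$P_n\to\infty$ uniformly where $|p|\geq1+\delta$.

If (a) fails, then along a subsequence there are critical points $c_n\notin V$ with
$|P_n(c_n)|\leq R$ which converge to some $c\in L\setminus V$. We have
$p(c_n)^n\to0$. This is clear if $|p(c)|<1$, and for $|p(c)|=1$ it follows from
$np(c_n)^{n-1}p'(c_n)=-Q'(c_n)$. Hence $P_n(c_n)\to Q(c)$, contradicting
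$|Q(c)|>R$.

To prove (b), let $a\in\alpha\cap\partial L$ and use $\log p$ as a coordinate
near~$a$. Choose a small rectangle in $N$ centered at $a$, which $\alpha$ enters
and leaves through the two vertical sides, and on which
$|Q-Q(a)|<|Q(a)|-\rho$. For large $n$ these sides are joined by a horizontal
segment on which $p^n$ has the same argument as $Q(a)$. There $|P_n|>\rho$.
Replace the part of $\alpha$ in the rectangle by this segment and two pieces of the
vertical sides. After this has been done for all $a$, the first sentence of the
proof gives $|P_n|>\rho$ on the rest of the curve.
\end{proof}

The next lemma produces the fingers. Let $b>1$ and $0<\delta<\frac12$, and let
$\zeta_0,\dots,\zeta_m\in\partial\D$ be such that the sets
$B_k=\overline{\D}\cap\overline{D}(\zeta_k,\delta)$ are disjoint. Let
$\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, with $\chi=1$ on
$[0,\delta/2]$ and $\chi=0$ on $[\delta,\infty)$. With $\eta_j=e^{-j(b-1)}$ we put,
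for $w,z\in\overline{\D}$,
\begin{equation}\label{vj}
u_j(w)=\frac{\chi(|w-1|)}{j}\log\frac{1}{1+\eta_j-w},
\qquad
v_j(z)=z+\sum_{k=0}^m\zeta_k u_j(z/\zeta_k).
\end{equation}

\begin{lem}\label{lemspike}
For large $j$ the following statements hold.
\begin{itemize}
\item[(a)] $v_j$ is a $C^1$-embedding with complex dilatation $O(1/j)$, and
$v_j(\zeta_k)=b\zeta_k$. It is the identity outside the sets $B_k$, and it tends to
the identity locally uniformly in~$\D$.
\item[(b)] $v_j(B_k)$ lies in any prescribed neighborhood of
$B_k\cup[1,b]\zeta_k$.
\item[(c)] The line $\re(z/\zeta_k)=x$ meets $v_j(B_k\cap\D)$ in a segment centered
at $x\zeta_k$ if $1<x<b$, and does not meet it if $x\geq b$.
\item[(d)] $u_j\geq0$ on $[0,1]$, and $u_j(t)\to0$ uniformly for those $t\in[0,1]$
with $t+u_j(t)\leq1$.
\end{itemize}
\end{lem}
\begin{proof}
We have $\partial u_j=\chi/(j(1+\eta_j-w))+O(1/j)$ and
$\overline\partial u_j=O(1/j)$, and $1+\eta_j-w$ has positive real part. Hence
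$\re\partial v_j\geq1-O(1/j)$ and $\overline\partial v_j=O(1/j)$. Integration along
segments shows that the difference quotients of $v_j$ have positive real part.
This gives~(a). Part~(b) follows from the estimates
\[
|\im u_j|\leq\frac{\pi}{2j},\qquad 0\leq\re u_j\leq b-1,\qquad
\re u_j(w)\leq\frac{\log j}{j}\ \text{ for } |w-1|\geq\frac1j .
\]
The map $w+u_j(w)$ commutes with complex conjugation. For $|e^{it}-1|\leq\delta$,
the real part of $e^{it}+u_j(e^{it})$ is a strictly decreasing function of $|t|$,
with value $b$ at $t=0$. This gives~(c). In~(d) we have
$u_j(t)\leq\min\{1-t,\,-j^{-1}\log(1-t)\}$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{proofprop}
We carry out the three operations described in the introduction. The first one
produces models with the following property, where $\rho>0$ is given:
\begin{equation}\label{far}
\parbox{0.8\textwidth}{for each $\zeta\in\Sigma$ we have
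$|\phi(\lambda\zeta)|>\rho$, and there is a curve from $\phi(\zeta)$ to $\infty$
which does not meet $\Omega\cup K_\rho$.}
\end{equation}

\begin{lem}\label{lemfinger}
For every $\rho>0$, every model can be approximated by models
satisfying~\eqref{far}.
\end{lem}
\begin{proof}
Let $\MM$, $R$, $C$ and $\varepsilon$ be as in Definition~\ref{defapprox}.

\emph{Step 1. The set on which $f$ is kept.}
Choose integers $l$ and $m$ such that the points $\zeta_k=\lambda^{l-k}$ satisfy
$\Sigma\subset\{\zeta_1,\dots,\zeta_m\}$ and such that $\zeta_0$, $\zeta_m$ and
$\zeta_{m+1}$ are exposed. For this it suffices to take $\zeta_0$ close to $1$ and
$\zeta_m$ close to~$\lambda$. Note that $\lambda\zeta_k=\zeta_{k-1}$. Put
\[
G=\{0,m,m+1\}\cup\{k:\zeta_k\in\Sigma\}.
\]
Choose $r<1$ such that \eqref{psi} holds and $\phi(t\zeta_k)\notin C$ for
$r\leq t\leq1$ and $k\in G$. Fix $s\in(1,1/r)$, and let $Y\subset\Omega$ be the hull
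of $C\cup\psi(K_s)$. For $k\in G$ the curve $\psi(t\zeta_k)$, $s<t\leq1/r$, avoids
$C\cup\psi(K_s)$ and ends outside~$\Omega$. So it lies outside $Y$, and $Y$
coincides with $\psi(K_s)$ near $\psi(s\zeta_k)$.

Hence there is a finite union $X$ of disjoint, smoothly bounded, closed Jordan
domains, with $Y\subset X\subset\Omega$, which coincides with $\psi(K_s)$ near
$\psi(s\zeta_k)$ for $k\in G$. We may also require that $\inte X$ contains $C$ and
the points $\psi(s\zeta_k)$ with $0\leq k\leq m$ and $k\notin G$. Let $\Pi$ be the
finite set of points $f^i(c)$, where $1\leq i\leq m$, $f'(c)=0$ and
$c,\dots,f^{i-1}(c)\in X$.

\emph{Step 2. A chain of curves.}
We construct disjoint, smooth, injective curves $\gamma_k:[1,\infty)\to\C$ with
$\gamma_k'\neq0$, for $0\leq k\leq m$. For $k\geq1$ we also construct closed
rectangles $W_k$ and entire functions $g_k$ without critical points. They will have
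the following properties.
\begin{itemize}
\item[(i)] $\gamma_k(t)=\psi(t\zeta_k)$ for $t\leq s$, and
$\gamma_k(t)\notin\psi(K_s)$ for $t>s$. For large $t$ the quotient $\gamma_k(t)/t$
is constant.
\item[(ii)] There is $\tau_k\geq s$, with $\tau_k=s$ for $k\in G$, such that
$\gamma_k(t)\in\inte X$ for $t<\tau_k$ and $\gamma_k(t)\notin X\cup\Pi$ for
$t>\tau_k$. If $k\geq1$ and $t\leq\tau_k$, then
$f(\gamma_k(t))=\gamma_{k-1}(t)$ and $f'(\gamma_k(t))\neq0$.
\item[(iii)] $W_k$ is disjoint from $X$ and from $W_i$ and $\gamma_i$ for
$i\neq k$, and $|g_k|>R$ on $\partial W_k$. The set $\gamma_k^{-1}(W_k)$ is an
interval $[a_k',b_k']$ whose interior is mapped into $\inte W_k$, and
$g_k\circ\gamma_k=\gamma_{k-1}$ on it.
\item[(iv)] $|\gamma_{k-1}(t)|>R$ for $k\geq1$ and
$t\in[\tau_k,a_k']\cup[b_k',\infty)$.
\end{itemize}
The rectangles are needed because $\gamma_{k-1}$ may return to $K_R$ after
$\gamma_k$ has left~$X$. The set $X$ will be decreased slightly during the
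construction.

We obtain $\gamma_0$ by continuing the curve $\psi(t\zeta_0)$, $t\leq s$, to
$\infty$ outside $X\cup\Pi$. Suppose that $\gamma_0,\dots,\gamma_{k-1}$ have been
defined. Lift $\gamma_{k-1}$ under $f$, starting at $\psi(\zeta_k)$, as long as the
lift stays in $\inte X$. For $t\leq s$ the lift is $\psi(t\zeta_k)$. For $t>s$ it
avoids the invariant set $\psi(K_s)$.

The lift does not run into a critical point $c$. Otherwise this would happen at a
time $t>s$. Since $\gamma_0(t)\notin X$, there would be a first $i\geq1$ with
$\gamma_{k-i}(t)\notin X$, and then $\gamma_{k-i}(t)=f^i(c)\in\Pi$, contrary
to~(ii). As $f$ is bounded on $X$, the lift reaches $\partial X$ at a finite time
$\tau_k$. It is injective, because $\gamma_{k-1}$ is. It does not meet an earlier
curve $\gamma_i$. Indeed, a common point would lie in $X\setminus\psi(K_s)$, so that
$i\geq1$, and its image would lie on both $\gamma_{k-1}$ and $\gamma_{i-1}$.

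If $k\in G$, then $\tau_k=s$ and the lift is transversal to $\partial X$. If
$k\notin G$, we achieve transversality by decreasing $X$ in a small neighborhood of
the endpoint which avoids $C$, $\psi(K_s)$ and the earlier curves. We continue the
lift for a short time beyond $\tau_k$, up to some $\tau'$. Since $|f|>R$ on
$\partial X$, we may assume that $|\gamma_{k-1}|>R$ on $[\tau_k,\tau']$. Put
\[
d=\gamma_{k-1}(\tau'),\qquad \tilde g(w)=d\,(1+e^w),\qquad
\ell(t)=\log\left(\frac{\gamma_{k-1}(t)}{d}-1\right)\ \text{ for } t>\tau',
\]
with a continuous branch of the logarithm. Then $\ell$ is injective and
$\tilde g\circ\ell=\gamma_{k-1}$. The function $\im\ell$ is bounded, while
$\re\ell$ increases from $-\infty$ near $\tau'$ and increases to $+\infty$ for
large~$t$. For large $A$ and a large integer $N$, the curve $\ell$ therefore crosses
the rectangle
\[
W=\{w:|\re w|\leq A,\ |\im w|\leq2\pi N\}
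\]
exactly once, from left to right. On the horizontal sides we have
$|\tilde g|\geq|d|>R$. If $A$ is large, then $|\tilde g(w)|>R$ also holds whenever
$|\re w|\geq A$.

Each earlier curve leaves $X$ once and then goes to $\infty$, crossing at most one
rectangle. So all complementary components of the union of $X$, these curves and
their rectangles are unbounded. In the component entered by the lift we place a
small copy $W_k$ of $W$ under a similarity, away from $\Pi$ and from the lift. We
transport $\tilde g$ and the part of $\ell$ in $W$ by this similarity. This defines
$g_k$, and it defines $\gamma_k$ on an interval $[a_k',b_k']$ with $a_k'>\tau'$.
Within the same component, and avoiding $\Pi$, we join $\gamma_k(\tau')$ smoothly to
$\gamma_k(a_k')$, and $\gamma_k(b_k')$ to $\infty$. This completes the induction.

Define $g$ on $X^*=X\cup W_1\cup\dots\cup W_m$ by $g=f$ on $X$ and $g=g_k$ on
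$W_k$. Then $C^*=C\cup g^{-1}(K_R)$ is a compact subset of $\inte X^*$. Choose
$b>s$, greater than all $b_k'$, such that $|\gamma_k(t)|>\rho+1$ for $t\geq b$ and
all~$k$. Choose $t_k$ slightly less than $\tau_k$, $a_k$ slightly greater than
$a_k'$ and $b_k$ slightly less than $b_k'$, and put
\[
T_0=[t_0,b],\qquad T_k=[t_k,a_k]\cup[b_k,b]\quad(k\geq1).
\]
By (ii)--(iv) this can be done in such a way that
\begin{equation}\label{Tk}
\gamma_k(T_k)\cap C^*=\emptyset\quad(k\geq0),\qquad
\gamma_{k-1}(T_k)\cap K_R=\emptyset\quad(k\geq1).
\end{equation}
For $k\in G$ with $k\leq m$, the whole curve $\gamma_k$ avoids~$C$.

\emph{Step 3. A chart along the curves.}
Put
\[
Z=\overline{\D}\cup\bigcup_{k=0}^m[1,b]\zeta_k,\qquad
Z'=\overline{\D}\cup\bigcup_{k=1}^m\bigl([1,t_k]\cup[a_k,b_k]\bigr)\zeta_k .
\]
We claim that there is a smooth embedding $E$ of a neighborhood of $Z$ such that
$E=\psi$ near $\overline{\D}$, $E(t\zeta_k)=\gamma_k(t)$,
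$\overline\partial E=0$ on $Z$, and
\begin{equation}\label{E}
g(E(z))=E(\lambda z)\quad\text{for $z$ near } Z'.
\end{equation}
We define $E$ near $[1,b]\zeta_k$ by induction on $k$, writing
$z=(x+iy)\zeta_k$. Near $x=1$ we use $\psi$. For $k\geq1$ and $x$ near
$[1,t_k]\cup[a_k,b_k]$ we use the lift of $E(\lambda z)$ under $g$ along
$\gamma_k$, which equals $\psi$ near $x=1$. Elsewhere we use
$\gamma_k(x)+iy\gamma_k'(x)$. For $y=0$ all these maps have the value $\gamma_k(x)$
and the same invertible, complex linear differential. They can thus be glued by a
partition of unity in~$x$. The resulting map is injective on $Z$ and a local
diffeomorphism, and so it is an embedding near~$Z$.

For small $\kappa>0$ let
\[
S=\bigcup_{k=0}^m E\bigl(\{(x+iy)\zeta_k:x\in T_k,\ |y|\leq\kappa\}\bigr)
\quad\text{and}\quad O=\inte X^*\setminus S.
\]
By \eqref{Tk} we may assume that $S\cap C^*=\emptyset$. Every component of $S$
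meets the complement of $X^*$. Hence $O$ is a Runge set.

\emph{Step 4. The quasimodels.}
Choose $\delta$ so small that the sets
$B_k=\overline{\D}\cap\overline{D}(\zeta_k,\delta)$, $-1\leq k\leq m+1$, are
disjoint, that $B_k$ meets none of the other radii $[0,\zeta_i]$, and that
$\psi(B_k)\cap C=\emptyset$ for $k\in G$. With $v_j$ as in~\eqref{vj} put
\[
\Phi_j=E\circ v_j,\qquad U_j=\Phi_j(\D),\qquad B=B_0\cup B_{m+1}.
\]
We always assume that $j$ is large. By Lemma~\ref{lemspike}, and since
$\overline\partial E=0$ on $Z$, the maps $\Phi_j$ are $C^1$-embeddings which satisfy
condition~(a) of Lemma~\ref{lemstraight}. By~\eqref{vj} we have
$v_j(\lambda z)=\lambda v_j(z)$ for $z\notin B$. For $z\in\overline{\D}$ we deduce
the following two statements.
\begin{itemize}
\item[(I)] If $\Phi_j(z)\notin S$, then $\Phi_j(z)\in O$. If in addition
$z\notin B$, then $g(\Phi_j(z))=\Phi_j(\lambda z)$.
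\item[(II)] If $\Phi_j(z)\in S$ or $z\in B$, then $\Phi_j(z)$ lies outside a fixed
neighborhood of $C^*$, and $|\Phi_j(\lambda z)|>R$.
\end{itemize}
In (I) the point $v_j(z)$ is close to $Z'\cup[1,t_0]\zeta_0$. If $z\notin B$, it is
close to $Z'$, and \eqref{E} applies. Statement~(II) follows from~\eqref{Tk} if
$z\notin B$. If $z\in B_0$, then $\Phi_j(z)$ is close to
$\psi(B_0)\cup\gamma_0$, and $\Phi_j(\lambda z)=f(\psi(z))$ with
$\psi(z)\notin C$. If $z\in B_{m+1}$, then $\Phi_j(z)=\psi(z)$, and
$\Phi_j(\lambda z)$ is close to $\psi(B_m)\cup\gamma_m$, a set which avoids~$C$.

Now put
\[
A_j=\Phi_j(B\cap\partial\D)\cup\psi([1,s]\zeta_{m+1})
\quad\text{and}\quad
\Omega_j=(O\cup U_j)\setminus A_j .
\]
The set $A_j$ avoids a fixed neighborhood of $C^*$. It also avoids $U_j$, by~(i)
and because $\Phi_j=\psi$ near $\zeta_{m+1}$. By (I) and
Lemma~\ref{lemspike}\,(c), the set $U_j\cap O=U_j\setminus S$ has one component in
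$X$ and one in each~$W_k$. Thus each component of $O$ meets $U_j$ in a connected or
empty set, and $O\cup U_j$ is a Runge set by van Kampen's theorem. The two
components of $A_j$ contain the points $\gamma_0(b)$ and $\psi(s\zeta_{m+1})$, which
lie outside $O\cup U_j$. So $\Omega_j$ is a Runge set as well.

Define $F_j(\Phi_j(z))=\Phi_j(\lambda z)$ for $z\in\D$, and $F_j=g$ on
$\Omega_j\setminus U_j$. By~(I), $F_j=g$ in a neighborhood of every point of
$\Omega_j\setminus U_j$. By (I) and (II), $F_j=g$ in a fixed neighborhood of $C^*$,
and $F_j^{-1}(K_R)=g^{-1}(K_R)$ is compact. Points of $\partial\D$ near $\zeta_k$,
$k\leq m$, are mapped by $\Phi_j$ into $S\cap\partial U_j$, so these $\zeta_k$ are
exposed. We therefore have quasimodels of radius~$R$.

Conditions (b) and (c) of Lemma~\ref{lemstraight} hold, since the $g_k$ have no
critical points. To check~(d), let $\zeta=\zeta_k\in\Sigma$. If $t+u_j(t)\geq1$,
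then $\Phi_j(t\zeta)$ lies on $\gamma_k$ and hence outside $K_R$. Otherwise
$\Phi_j(t\zeta)=\psi(t\zeta)+o(1)$ by Lemma~\ref{lemspike}\,(d). So
Lemma~\ref{lemstraight} yields $(C,\varepsilon)$-approximations of~$\MM$.

Finally, $\Phi_j(\zeta)=\gamma_k(b)$ and $\Phi_j(\lambda\zeta)=\gamma_{k-1}(b)$.
The curve $\gamma_k([b,\infty))$ avoids $X^*$ and $K_{\rho+1}$, and it avoids $U_j$
by Lemma~\ref{lemspike}\,(b) and~(c). Since $h_j$ tends to the identity, the
approximations satisfy~\eqref{far}.
\end{proof}

\begin{lem}\label{lemextend}
A model of radius $R$ which satisfies \eqref{far} for some $\rho\geq R+1$ can be
approximated by models of radius $\rho-1$.
\end{lem}
\begin{proof}
Let $C$ and $\varepsilon$ be given. Choose $r<1$ such that \eqref{psi} holds and
\[
\phi(t\zeta)\notin C\cup K_\rho,\qquad|\phi(t\lambda\zeta)|>\rho
\qquad\text{for } r\leq t\leq1,\ \zeta\in\Sigma.
\]
Let $X\subset\Omega$ be the hull of $C\cup\psi(\overline{\D})$. For
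$\zeta\in\Sigma$ let $\alpha_\zeta$ consist of $\phi([r,1]\zeta)$ followed by the
curve from~\eqref{far}. Then $\alpha_\zeta$ avoids $C\cup K_\rho$ and meets $X$
only in its initial point $\psi(\zeta)$. Choose small closed disks
$\Delta_\zeta\subset\Omega\setminus(C\cup K_\rho)$, centered at $\psi(\zeta)$, on
which $|f|>\rho$.

\emph{Step 1. Polynomials.}
By Hilbert's theorem there is a polynomial $p$ such that $L=\{|p|\leq1\}$ satisfies
$X\subset\inte L$, $L\subset\Omega$ and
$\alpha_\zeta\cap L\subset\inte\Delta_\zeta$. Multiplying $p$ by a constant close to
$1$, we may assume that $p'\neq0$ on $\partial L$ and that $\partial L$ is
transversal to the curves $\alpha_\zeta$. Let
$N_\zeta\subset\Delta_\zeta\setminus X$ be a compact neighborhood of
$\alpha_\zeta\cap\partial L$. Let $V$ be an open set with
$f^{-1}(K_R)\subset V$ and $\overline V\subset\inte C$.

By Runge's theorem there are polynomials $Q_j$ which tend to $f$ locally uniformly
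in~$\Omega$. We apply Lemma~\ref{lempower} to $Q_j$ and put $P_j=Q_j+p^{n_j}$, with
$n_j\geq j$ sufficiently large. Then $P_j\to f$ uniformly near $X$. For large $j$,
the critical points $c$ of $P_j$ with $|P_j(c)|\leq R$ lie in $V$, and there are
curves $\alpha_{\zeta,j}\subset\alpha_\zeta\cup N_\zeta$ from $\psi(\zeta)$ to
$\infty$ on which $|P_j|>\rho$.

\emph{Step 2. An almost invariant curve.}
Let $J_\zeta\subset\partial\D$ be closed arcs centered at the points
$\zeta\in\Sigma$, with $\psi(J_\zeta)\subset\inte\Delta_\zeta$, and let $J$ be their
union. Let $\chi:\C\to[0,1]$ be smooth, equal to $0$ near the radii $[0,\zeta]$,
$\zeta\in\Sigma$, and equal to $1$ near $\partial\D\setminus J$. The maps
$\psi^{-1}\circ P_j\circ\psi$ tend to the rotation $z\mapsto\lambda z$ near
$\overline{\D}$. Hence there are holomorphic functions $q_j$, defined in a fixed
neighborhood of $\overline{\D}$, with $P_j\circ\psi\circ q_j=\psi$ and
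$q_j(z)\to z/\lambda$. For $z\in\overline{\D}$ put
\[
w_{j,0}(z)=z,\qquad
w_{j,i+1}(z)=(1-\chi(z))\,z+\chi(z)\,q_j\bigl(w_{j,i}(\lambda z)\bigr).
\]
For fixed $i$, the map $w_{j,i}$ is defined for large $j$ and tends to the identity
in $C^1(\overline{\D})$. Induction on $i$ shows that
$w_{j,i+1}(z)\neq w_{j,i}(z)$ is possible only if
$\chi(z),\chi(\lambda z),\dots,\chi(\lambda^iz)$ are all different from~$0$. But
$\chi$ vanishes on a sector of $\overline{\D}$, and $\theta$ is irrational. So there
exists $i_0$, independent of $j$, with $w_{j,i_0+1}=w_{j,i_0}$.

Put $\Phi_j=\psi\circ w_{j,i_0}$. For large $j$ this is a $C^1$-embedding, and
$\Phi_j\to\psi$ in $C^1(\overline{\D})$. We have $\Phi_j=\psi$ near the radii
$[0,\zeta]$, and
\begin{equation}\label{almost}
P_j(\Phi_j(z))=\Phi_j(\lambda z)\quad\text{whenever }\chi(z)=1.
\end{equation}

\emph{Step 3. The quasimodels.}
Put
\[
A_j=\Phi_j(J)\cup\bigcup_{\zeta\in\Sigma}\alpha_{\zeta,j}
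\quad\text{and}\quad\Omega_j=\C\setminus A_j.
\]
The set $A_j\cup\{\infty\}$ is connected, so $\Omega_j$ is a Runge set. For large
$j$ it contains $K_\rho$ and a fixed neighborhood of~$C$. It also contains
$\Phi_j(\D)$. Indeed, the closed set $\alpha_\zeta\cup N_\zeta$ meets
$\psi(\overline{\D})$ only in $\psi(\zeta)$, and $\Phi_j=\psi$ near~$\zeta$.

Define $F_j(\Phi_j(z))=\Phi_j(\lambda z)$ for $z\in\D$, and $F_j=P_j$ on
$\Omega_j\setminus\Phi_j(\D)$. By~\eqref{almost}, $F_j=P_j$ in a neighborhood of
every point of the latter set. Since $\Phi_j\to\psi$, we have $F_j-P_j\to0$
uniformly on~$\Omega_j$. It follows that $|F_j|>\rho$ near $\Phi_j(J)$. This also
holds near the other points of $A_j$ and near $\infty$, where $F_j=P_j$. Thus
$F_j^{-1}(K_\rho)$ is a compact subset of $\Omega_j$. We have obtained quasimodels
of radius $\rho$ which satisfy (a)--(d) of Lemma~\ref{lemstraight}. That lemma, with
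$\tilde R=\rho-1$, completes the proof.
\end{proof}

\begin{lem}\label{lemsafe}
Every model of radius $R$ can be approximated by models of radius $R$ whose
critical points in $K_R$ are safe.
\end{lem}
\begin{proof}
Choose $\rho>R$ such that $K_\rho\subset\Omega$ and $f'\neq0$ on $\partial K_\rho$.
All sufficiently good approximations have the same number of critical points in
$K_\rho$, counted with multiplicity, and those near a safe critical point of $f$ are
safe. Suppose that $c\in K_\rho$ is a critical point which is not safe. We show that
$\MM$ can be approximated by models of radius $R$ which have a safe critical point
arbitrarily close to~$c$. This decreases the number of unsafe critical points in
$K_\rho$, counted with multiplicity. By Lemma~\ref{lemtrans}, finitely many
repetitions then prove the lemma.

Let $C$ and $\varepsilon$ be given, with $K_\rho\subset\inte C$. Choose $r<1$ such
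that \eqref{psi} holds and $\phi([r,1]\zeta)\cap C=\emptyset$ for $\zeta\in\Sigma$.
Let $X\subset\Omega$ be a finite union of disjoint closed Jordan domains whose
interior contains $C\cup\phi(K_r)$. Choose $r'\in(r,1)$ and small closed arcs
$J_\zeta\subset\partial\D$ centered at $\zeta$ such that
$\phi(r'\zeta)\notin X$ and $\phi(rJ_\zeta)\cap C=\emptyset$ for $\zeta\in\Sigma$.

Since $c$ is not safe, there are global pairs $(g_j,\omega_j)$, with $g_j\to f$
locally uniformly in $\Omega$ and $\omega_j\to\phi$ locally uniformly in $\D$, and
there are critical points $c_j\to c$ of $g_j$ with unbounded orbits. These orbits do
not meet $\omega_j(\D)$. Let $y_j$ be the first point of the orbit of $c_j$
outside~$X$. Choose a Runge set $O_j\supset X$, within distance $1/j$ of $X$, with
$y_j\notin\overline{O_j}$. Choose an open disk $\Delta_j$ centered at $y_j$ whose
closure is disjoint from $\overline{O_j}$. Put
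\[
A_j=\bigcup_{\zeta\in\Sigma}\omega_j\bigl(rJ_\zeta\cup[r,r']\zeta\bigr),\qquad
\Omega_j=(O_j\setminus A_j)\cup\Delta_j,\qquad\phi_j(z)=\omega_j(rz).
\]
Define $f_j=g_j$ on $O_j\setminus A_j$ and $f_j(z)=\frac12(z+y_j)$ on~$\Delta_j$.

Let $j$ be large. Then $\omega_j$ is univalent on $K_{r'}$, so $A_j$ avoids
$\phi_j(\D)$. It also avoids $C$, and each of its components meets the complement of
$O_j$. Hence $\Omega_j$ is a Runge set containing $C\cup\phi_j(\D)$, and the points
of $\Sigma$ are exposed. We have $|g_j|>R$ on $\overline{O_j}\setminus\inte C$ and
$|f_j|>R$ on $\Delta_j$. Moreover, $\phi_j\to\psi$ uniformly on $\overline{\D}$.
Thus $(\Omega_j,f_j,\phi_j)$ is a $(C,\varepsilon)$-approximation of $\MM$ of
radius~$R$.

As $A_j\subset\omega_j(\D)$, the orbit of $c_j$ under $f_j$ reaches $y_j$. An
entire function which is close to $f_j$ on a suitable compact subset of $\Omega_j$
maps a disk around $y_j$ into itself, and one of its iterates maps a fixed
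neighborhood of $c_j$ into this disk. So $c_j$ is safe.
\end{proof}

To prove Proposition~\ref{prop}, apply Lemma~\ref{lemfinger} with $\rho=R+2$. The
resulting model may be taken to have radius at most $R$. Then apply
Lemma~\ref{lemextend} and Lemma~\ref{lemsafe}. By Lemma~\ref{lemtrans}, the final
model is a $(C,\varepsilon)$-approximation of the original one if each approximation
is chosen sufficiently good.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{proofthm}
We define models $\MM_n=(\Omega_n,f_n,\phi_n)$ of radius $n$ whose critical points
in $K_n$ are safe. We begin with
\[
\Omega_1=D(0,2),\qquad f_1(z)=\lambda z,\qquad\phi_1(z)=2z,\qquad
\Sigma_0=\{1,\lambda\}.
\]

Suppose that $\MM_n$ has been defined and that the points of $\Sigma_{n-1}$ are
exposed for it. The point $1$ is exposed, so $|\phi_n(1)|>n$. Hence there are an
exposed point $\sigma_n\in\Lambda\setminus\{1\}$, a closed arc
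$J_n\subset\partial\D$ with endpoints $1$ and $\sigma_n$, and $r_n\in(0,1)$ such
that $|\phi_n|>n$ on the crosscut
\[
\Gamma_n=[r_n,1)\cup r_nJ_n\cup[r_n,1)\sigma_n .
\]
Put $\Sigma_n=\Sigma_{n-1}\cup\{\sigma_n\}$. Choose a compact set $C_n$ as in
Definition~\ref{defapprox} and $\varepsilon_n<\min\{2^{-n},1-r_n\}$ such that
\begin{equation}\label{safe}
\parbox{0.8\textwidth}{if a global pair $(g,\omega)$ is
$(C_n,\varepsilon_n)$-close to $\MM_n$, then all critical points of $g$ in $K_n$
have bounded orbits.}
\end{equation}
This is possible because the finitely many critical points of $f_n$ in $K_n$ are
safe, and those of $g$ lie near them. By Proposition~\ref{prop} and
Lemma~\ref{lemtrans} we can choose $\MM_{n+1}$ so that, for every $i\leq n$, it is a
$(C_i,\varepsilon_i)$-approximation of $\MM_i$ relative to~$\Sigma_i$.

Since $C_n\supset K_n$, the functions $f_n$ converge locally uniformly to an entire
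function $f$. The functions $\phi_n$ converge locally uniformly in $\D$ to a
function~$\phi$. Then $(f,\phi)$ is a global pair, and it is
$(C_n,\varepsilon_n)$-close to $\MM_n$ for every~$n$. Moreover,
\begin{equation}\label{radial}
|\phi(t\zeta)|\geq\min\{|\phi_n(t\zeta)|,n\}-\varepsilon_n
\quad\text{for }\zeta\in\Sigma_n\text{ and }0\leq t<1.
\end{equation}
As the sets $\Sigma_n$ increase and $|\phi_n(\zeta)|>n$ for $\zeta\in\Sigma_n$, we
obtain
\begin{equation}\label{infty}
\lim_{t\to1}\phi(t\zeta)=\infty\quad\text{for }\zeta\in\bigcup_n\Sigma_n.
\end{equation}

In particular, $\phi$ is nonconstant and hence univalent. If $f$ were affine, the
functional equation would force $\phi$ to be linear, contrary to~\eqref{infty}. The
unbounded set $\phi(\D)$ consists of points with bounded orbits, so $f$ is not a
polynomial of higher degree either. Thus $f$ is transcendental, and $\phi(\D)$ lies
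in a Siegel disk $U$ with center $0$ and rotation number~$\theta$. Being invariant,
$\phi(\D)$ is either all of $U$ or a relatively compact subdisk. As it is unbounded,
$\phi(\D)=U$. Since $f^k(\phi(t\lambda^{-k}))=\phi(t)$, the radial limit of $\phi$
at $\lambda^{-k}$ is $\infty$ for all $k\geq0$. This proves part~(d) of
Theorem~\ref{thm2}.

On $\partial C_n$ we have $|f_n|>n$ and thus $|f|\geq n-1$. A curve tending to
$\infty$ meets $\partial C_n$ for all large $n$, so $f$ has no finite asymptotic
value. Let $c\notin C_n$ be a critical point of~$f$. By Hurwitz's theorem it is a
limit of critical points of the functions $f_j$, and
Definition~\ref{defapprox}\,(ii) yields $|f(c)|\geq n-1$. As $C_n$ contains only
finitely many critical points, we obtain~(a). It follows that every singular value
is a critical value, and so (b) is a consequence of~\eqref{safe}.

It remains to prove~(c). By \eqref{radial} and the choice of $\varepsilon_n$ we have
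$|\phi|\geq n-1$ on $\Gamma_n$. By~\eqref{infty}, the set
$\phi(\Gamma_n)\cup\{\infty\}$ is a Jordan curve on the sphere. The two components
of $\D\setminus\Gamma_n$ are mapped to different sides of this curve. For $n\geq2$
the disk $D(0,n-1)$ does not meet the curve, so it lies on the side of
$\phi(0)=0$. Therefore
\[
|\phi(t\xi)|\geq n-1\quad\text{for } r_n\leq t<1\text{ and }\xi\in J_n.
\]
There exists $N_n$ such that every orbit of the rotation on $\partial\D$ meets
$J_n$ within $N_n$ steps. Hence
\[
\max_{0\leq k\leq N_n}|f^k(z)|\geq n-1\quad\text{for } z\in U\setminus\phi(K_{r_n}).
\]
By continuity, this inequality also holds for $z\in\partial U$. As $n$ is arbitrary,
every point of $\partial U$ has an unbounded orbit. Theorem~\ref{thm2} is proved.

Finally, let $v\in S(f)$. By~(b), the closure of the orbit of $v$ is compact and is
mapped into itself, so all its points have bounded orbits. By~(c) it does not meet
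$\partial U$. This proves Theorem~\ref{thm1}.

\end{document}
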